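\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{\textbf{Singularity analysis, symmetries and first integrals of the Leon--Manna equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete nonlinear Schr\"{o}dinger equation of Leon and Manna is known to fail the Painlev\'{e} test and to have no local symmetries of high order. We use the branching of its solutions to determine its symmetries and first integrals. For every period $N \ge 3$, each meromorphic first integral, even a time-dependent one, is a function of the energy and the charge, and each meromorphic symmetry is a combination of time translation and phase rotation. The infinite lattice has no further local symmetries or conservation laws of any order. The proof for finite lattices covers a large class of couplings on connected graphs. We also show that the difference equation produced by the Painlev\'{e} test, which was predicted to be integrable, fails Veselov's growth criterion.
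\end{abstract}

\section{Introduction}

A multiscale reduction of the Toda lattice led Leon and Manna \cite{LM} to the differential-difference equation
\begin{equation}
\alpha \partial_t^2 \psi_{m} = \ii \beta \left( \psi_{m+1}-\psi_{m-1} \right) + 2 \left| \psi_{m} \right|^{2} \psi_{m} , \qquad m \in \mathbb{Z} , \label{psi}
\end{equation}
with real $\alpha , \beta \ne 0$. Levi and Yamilov \cite{LY} proved that its local generalized symmetries have order at most three. Sakovich \cite{S} then found logarithmic terms in the expansions of solutions which blow up at all sites at once, and inferred nonintegrability from the Painlev\'{e} test. The compatibility conditions of that test form a difference equation, whose integrability was posed in \cite{S} as a problem. These works do not determine the symmetries and conserved quantities of \eqref{psi}, and they do not prove that any periodic reduction is nonintegrable. We know of no later work that does so.

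For other chains, nonintegrability has been studied by Ziglin's monodromy method \cite{Z} and its Galois-theoretic extensions \cite{MRS,AZ}. Umeno \cite{U} and Yoshimura \cite{Yo} treated real chains of Fermi--Pasta--Ulam type, including the absence of additional analytic integrals, and Christov \cite{C} proved that the periodic Klein--Gordon lattice is not Liouville integrable. Kozlov \cite{K} and Yagasaki \cite{Ya} obtained obstructions from contour integrals of a perturbation in complex time. Those obstructions concern first integrals which depend regularly on the small parameter.

In this paper we prove that, for any fixed $\alpha$ and $\beta$ and any period $N \ge 3$, the energy and the charge generate all meromorphic first integrals and symmetries of \eqref{psi}. We deduce the list of local symmetries and conservation laws of the infinite lattice, with no restriction on the order. The method combines the two ideas just mentioned. Each pole of a spatially homogeneous elliptic solution gives a nonlinear monodromy map, whose logarithm commutes with every symmetry. At large amplitude these logarithms are approximated by explicit residues, and we show that they span all directions allowed by the two known integrals. Finally, we return to the difference equation of \cite{S}.

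\section{Singularity analysis}

\subsection{Setting and results}

As in \cite{LY,S}, we regard $\psi_m$ and $\bar\psi_m$ as independent complex variables and rescale \eqref{psi} to
\begin{equation}
\ddot u_m = u_m^2 v_m + u_{m+1} - u_{m-1} , \qquad
\ddot v_m = v_m^2 u_m - v_{m+1} + v_{m-1} . \label{uv}
\end{equation}
Its periodic and open-chain versions belong to the family
\begin{equation}
\ddot u_m = u_m^2 v_m + \sum_{n} K_{mn} u_n , \qquad
\ddot v_m = v_m^2 u_m + \sum_{n} K_{nm} v_n , \label{K}
\end{equation}
where $K$ is a complex $N \times N$ matrix, $N \ge 2$. We call $K$ \emph{connected} if $K_{mn} \ne 0$ is equivalent to $K_{nm} \ne 0$, and the pairs $m \ne n$ with $K_{mn} \ne 0$ are the edges of a connected graph on the $N$ sites. We call $K$ \emph{balanced} if all its row sums and column sums have one value $\mu$. The $N$-periodic reduction of \eqref{uv} is connected and balanced for $N \ge 3$.

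Write $x = (u,v,\dot u,\dot v) \in \C^{4N}$ and $\Omega = \sum_m ( du_m \wedge d\dot v_m + dv_m \wedge d\dot u_m )$, and define Hamiltonian fields by $\Omega ( X_f , \cdot ) = df$. Put
\[
h_m = \dot u_m \dot v_m - \tfrac12 u_m^2 v_m^2 , \qquad q_m = u_m \dot v_m - \dot u_m v_m , \qquad W = \sum_{m,n} K_{mn} v_m u_n ,
\]
\[
H_0 = \sum_m h_m , \qquad H = H_0 - W , \qquad Q = \sum_m q_m .
\]
Then \eqref{K} is the flow of $X_H$. It conserves the energy $H$ and the charge $Q$, and $X_Q$ generates the phase rotation $(u,v) \mapsto ( e^{\theta} u , e^{-\theta} v )$. A \emph{first integral} is a function $F(t,x)$, and a \emph{symmetry} is a time-dependent vector field $S(t,x)$ on the phase space, such that
\[
\partial_t F + X_H F = 0 , \qquad \partial_t S + [ X_H , S ] = 0 .
\]
We shall prove three statements.

\medskip\noindent
\textbf{(A)} \emph{Let $K$ be connected and balanced. Then the first integrals and symmetries of \eqref{K} which are meromorphic on $\C \times \C^{4N}$ are exactly}
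\begin{equation}
F = f(H,Q) , \qquad S = f_1 (H,Q) X_H + f_2 (H,Q) X_Q , \label{main}
\end{equation}
\emph{with $f , f_1 , f_2$ meromorphic on $\C^2$. Moreover, let $\Gamma_\lambda$ be the graph, over complex time with the poles removed, of the solution with $u_m = v_m = 0$ and $\dot u_m = \dot v_m = \lambda^2$ at $t=0$. If $|\lambda|$ is large enough, then all first integrals and symmetries meromorphic in a connected neighborhood of $\Gamma_\lambda$ satisfy}
\begin{equation}
\partial_t F = 0 , \qquad dF \wedge dH \wedge dQ = 0 , \qquad S \wedge X_H \wedge X_Q = 0 . \label{loc}
\end{equation}

\noindent
\textbf{(B)} \emph{For any connected $K$, all rational first integrals and symmetries of \eqref{K} have the form \eqref{main} with rational $f , f_1 , f_2$.}

\medskip\noindent
\textbf{(C)} \emph{Every local generalized symmetry of the infinite lattice \eqref{uv} is a constant linear combination of $( \dot u_m , \dot v_m )$ and $( u_m , -v_m )$. Every local conserved density is a constant linear combination of the energy and charge densities, up to a constant and a total difference.}

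\medskip
In (C), a local function is an analytic function of $t$ and of the variables at finitely many sites, with no explicit dependence on $m$. It need only be defined for $t$ in a disc and for the variables of each site in a fixed ball of $\C^4$.

The map $\Sigma_\lambda x = ( \lambda u , \lambda v , \lambda^2 \dot u , \lambda^2 \dot v )$ provides a small parameter. If $x(t)$ solves \eqref{K} with the matrix $\epsilon K$, where $\epsilon = \lambda^{-2}$, then $\Sigma_\lambda x ( \lambda t )$ solves it with the matrix $K$. In the proofs of (A) and (B) we therefore take $H = H_0 - \epsilon W$ and work near the point
\[
p : \qquad u_m = v_m = 0 , \quad \dot u_m = \dot v_m = 1 .
\]

\subsection{Uncoupled sites}

Consider one site at $\epsilon = 0$. For $(h,q)$ near $(1,0)$, let $\wp , \zeta , \sigma$ be the Weierstrass functions with $g_2 = -2h$ and $g_3 = - q^2/4$. Their period lattice $\Lambda$ has a basis $\omega_1 , \omega_2$ holomorphic in $(h,q)$, and we regard every $\omega \in \Lambda$ as a function of $(h,q)$. Choose a holomorphic $\nu (h,q)$ with $\wp (\nu) = 0$ and $\wp' (\nu) = q/2$, and introduce Hermite's function
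\[
U(s) = \frac{\sigma (s+\nu)}{\sigma (s) \sigma (\nu)} \, e^{- \zeta (\nu) s} .
\]
The classical identities \cite[Ch.~20, 23]{WW}
\[
U'' = 2 \wp U , \qquad U(s) U(-s) = - \wp (s) , \qquad \frac{U'}{U} = \frac{\wp' - q/2}{2 \wp}
\]
show that
\begin{equation}
u = e^{\theta} U (s+t) , \qquad v = - 2 e^{-\theta} U (-s-t) \label{sol}
\end{equation}
solves the one-site equations and has energy $h$ and charge $q$. If $\eta_\omega$ denotes the constant $\zeta (s+\omega) - \zeta (s)$, then
\begin{equation}
U (s+\omega) = e^{\chi_\omega} U(s) , \qquad \chi_\omega = \eta_\omega \nu - \zeta (\nu) \omega . \label{qp}
\end{equation}
The poles of $U$ are simple and lie at the points $\omega \in \Lambda$, with residues $e^{\chi_\omega}$. The exponent $\chi_\omega$ is additive in $\omega$, and Legendre's relation gives
\begin{equation}
\omega_2 \chi_{\omega_1} - \omega_1 \chi_{\omega_2} = \pm 2 \pi \ii \nu . \label{leg}
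\end{equation}

At $(h,q) = (1,0)$ the number $\nu$ is a half-period, so $U ( \pm \nu ) = 0$. Hence $s = \nu$ and a suitable $\theta$ give the initial data $u = v = 0$, $\dot u = \dot v = 1$. The derivatives $\partial_s$ and $\partial_\theta$ of the initial data are the fields $X_h$ and $X_q$, which are independent at this point and preserve $h$ and $q$. Thus $( s_m , \theta_m , h_m , q_m )$ are coordinates near $p$, and
\[
X_{H_0} = \sum_m \partial_{s_m} , \qquad X_Q = \sum_m \partial_{\theta_m} .
\]
We write $U_n$, $\omega (n)$, $\chi_\omega (n)$ for the above quantities at $( h_n , q_n )$.

By the homogeneity of the Weierstrass functions, the generator of $\Sigma_\lambda$ is $E = \sum_m ( 4 h_m \partial_{h_m} + 3 q_m \partial_{q_m} - s_m \partial_{s_m} )$. The periods have weight $-1$, the exponents $\chi_\omega$ have weight $0$, the function $U$ has weight $1$, and $\Omega$ has weight $3$.

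\subsection{Branching at the poles}

At $\epsilon = 0$ the solution through $p$ has poles at $t_k = k \omega_1 - \nu$, $k \in \mathbb{Z}$, evaluated at $(h,q) = (1,0)$. Let $\gamma_k$ be a loop which goes from $t=0$ to a small circle about $t_k$ without meeting a pole, runs once around the circle counterclockwise, and returns the same way. Continuation of solutions along $\gamma_k$ defines a map $M_k^\epsilon (x)$ of initial data, holomorphic near $( x , \epsilon ) = ( p , 0 )$. It is the identity at $\epsilon = 0$, because \eqref{sol} is single-valued. With $\varphi^t$ the uncoupled flow, variation of constants gives
\[
M_k^\epsilon (x) = x - \epsilon \oint_{\gamma_k} X_{W \circ \varphi^t} (x) \, dt + O ( \epsilon^2 ) .
\]

Take $k=0$ first. The product $u_m v_m = 2 \wp$ has no residue. For $m \ne n$ and $s_m \ne s_n$, the residues of $v_m u_n$ at $t = - s_m$ and $t = - s_n$ add up to
\[
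2 e^{\theta_n - \theta_m} ( U_n - U_m ) ( s_n - s_m ) .
\]
The poles of $U_n$ and $U_m$ at the origin cancel, so the formula extends to $s_m = s_n$. By \eqref{qp}, the solution \eqref{sol} is unchanged under $s \mapsto s - k \omega_1$, $\theta \mapsto \theta + k \chi_{\omega_1}$, which reduces any $k$ to $k=0$. Put $d_{nm} = \omega_1 (n) - \omega_1 (m)$ and, for complex $\tau$,
\begin{gather}
s_{nm} (\tau) = s_n - s_m - \tau d_{nm} , \notag \\
\theta_{nm} (\tau) = \theta_n - \theta_m + \tau \bigl( \chi_{\omega_1} (n) - \chi_{\omega_1} (m) \bigr) , \notag \\
G (\tau) = \sum_{m \ne n} K_{mn} \, e^{\theta_{nm} (\tau)} \, ( U_n - U_m ) \bigl( s_{nm} (\tau) \bigr) , \qquad Z (\tau) = X_{G (\tau)} . \label{G}
\end{gather}
We have obtained
\begin{equation}
M_k^\epsilon (x) = x - 4 \pi \ii \epsilon \, Z (k) (x) + O ( \epsilon^2 ) . \label{M}
\end{equation}

The functions $s_{nm} (\tau)$ and $\theta_{nm} (\tau)$ are affine in $\tau$ and vanish at $p$ for all $\tau$. Consequently, every Taylor coefficient of $G (\tau)$ at $p$ is a polynomial in $\tau$. For a small ball $\mathcal U$ about $p$, the function $G$ is meromorphic on $\C \times \mathcal U$ and holomorphic where $|\tau| < 1$. It has weight $1$ and is annihilated by $X_{H_0}$ and $X_Q$. Hence $Z (\tau)$ preserves $H_0$ and $Q$, commutes with $X_{H_0}$ and $X_Q$, and satisfies
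\begin{equation}
[ E , Z (\tau) ] = - 2 Z (\tau) . \label{w}
\end{equation}

\subsection{Independence of the residues}

We study the fields $Z (\tau)$ through their poles in $\tau$. These are indexed by triples $( m , n , \omega )$, where $(m,n)$ is an oriented edge and $\omega \in \Lambda \setminus \{ 0 \}$. The pole defined by $s_{nm} (\tau) = \omega (n)$ comes from the two terms of \eqref{G} on this edge which contain $U_n$. Its position and residue are
\begin{equation}
P^\omega = \frac{s_n - s_m - \omega (n)}{d_{nm}} , \qquad
R^\omega = - \frac{K_{mn} e^{\Theta^\omega} + K_{nm} e^{- \Theta^\omega}}{d_{nm}} , \label{PR}
\end{equation}
where $\Theta^\omega = \theta_{nm} ( P^\omega ) + \chi_\omega (n)$ and the indices $m , n$ are suppressed.

Different triples give different functions $P^\omega$. Indeed, different edges involve different variables $s_n - s_m$. For one oriented edge the claim is clear. For opposite orientations, coincidence would mean $\omega (n) = - \omega' (m)$ identically, which is impossible because a nonzero period is not constant. Also, no $R^\omega$ vanishes identically, as its dependence on $\theta_n$ shows. Avoiding countably many proper analytic subsets, we fix a point $x^\circ \in \mathcal U$ at which all $q_n$, all $d_{nm}$ on edges and all $R^\omega$ are nonzero, and all $P^\omega$ are distinct. For each triple, near $( \tau , x ) = ( P ( x^\circ ) , x^\circ )$ we have
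\begin{equation}
G = \frac{R}{\tau - P} + \dotsb , \qquad Z = \frac{R X_P}{( \tau - P )^2} + \frac{X_R}{\tau - P} + \dotsb , \label{pp}
\end{equation}
with holomorphic remainders. We now proceed in three steps.

\medskip\noindent
\emph{Step 1. If a tangent vector $\xi$ at $x^\circ$ satisfies}
\begin{equation}
\xi P^\omega = 0 , \qquad \frac{\xi R^\omega}{R^\omega} = \frac{\xi R^{2 \omega}}{R^{2 \omega}} \label{hyp}
\end{equation}
\emph{for all triples, then $\xi = \kappa E + c X_{H_0} + c' X_Q$, where $\kappa = \xi R^\omega / R^\omega$.}

Since $P^\omega - P^{2 \omega} = \omega (n) / d_{nm}$, the vector $\xi$ annihilates $\omega (n) / d_{nm}$ and $( s_n - s_m ) / d_{nm}$. With $\kappa = - \xi d_{nm} / d_{nm}$ this reads
\[
\xi \omega (n) = - \kappa \, \omega (n) , \qquad \xi ( s_n - s_m ) = - \kappa ( s_n - s_m ) .
\]
The number $\kappa$ does not depend on the orientation. By the first equality it is the same for all edges at a site, and hence for all edges. So $\xi - \kappa E$ annihilates all differences $s_n - s_m$ and all periods. The periods determine $g_2$ and $g_3$ holomorphically, and $q_n \ne 0$, so it also annihilates all $h_n$ and $q_n$. Therefore
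\[
\xi = \kappa E + c X_{H_0} + \sum_n \vartheta_n \partial_{\theta_n} .
\]
As $P^\omega$ and $\Theta^\omega$ have weight $0$, formula \eqref{PR} gives
\[
\frac{\xi R^\omega}{R^\omega} = \kappa + ( \vartheta_n - \vartheta_m ) \, \frac{K_{mn} e^{2 \Theta^\omega} - K_{nm}}{K_{mn} e^{2 \Theta^\omega} + K_{nm}} .
\]
The last fraction is an injective function of $e^{2 \Theta^\omega}$, because $K_{mn} K_{nm} \ne 0$. If $\vartheta_n \ne \vartheta_m$, then \eqref{hyp} forces
\[
\Theta^{2 \omega} - \Theta^\omega = \chi_\omega (n) - \omega (n) \, \frac{\chi_{\omega_1} (n) - \chi_{\omega_1} (m)}{d_{nm}} \in \pi \ii \mathbb{Z}
\]
for $\omega = \omega_1$ and $\omega = \omega_2$. Eliminating the fraction and using \eqref{leg}, we get $2 \nu \in \Lambda$ at the site $n$. Then $q_n = 2 \wp' (\nu) = 0$, contrary to the choice of $x^\circ$. Thus all $\vartheta_n$ are equal, as required.

\medskip\noindent
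\emph{Step 2. At $x^\circ$, the vectors $Z (\tau)$ with $|\tau| < 1$ span the $(4N-2)$-dimensional space $\mathcal D = \ker dH_0 \cap \ker dQ$.}

Suppose that $\xi G (\tau) = 0$ for $|\tau| < 1$, and hence for all $\tau$. By \eqref{pp}, $\xi P^\omega = \xi R^\omega = 0$ for all triples, and Step~1 applies with $\kappa = 0$. So the common kernel of the forms $dG (\tau)$ is the plane spanned by $X_{H_0}$ and $X_Q$. The vectors $Z (\tau)$ span its $\Omega$-orthogonal complement, which is $\mathcal D$.

\medskip\noindent
\emph{Step 3. Let $S$ be a vector field holomorphic near $x^\circ$, and suppose that $[ S , Y ]$ vanishes at $x^\circ$ for all the fields}
\begin{equation}
Y = Z (\tau) , \quad Y = [ Z (\tau) , Z (\tau') ] , \qquad |\tau| , |\tau'| < 1 . \label{Y}
\end{equation}
\emph{Then $\xi = S ( x^\circ )$ is a combination of $X_{H_0}$ and $X_Q$.}

The equality $[ S , Z (\tau) ] ( x^\circ ) = 0$ continues to all $\tau$. By \eqref{pp}, its third-order pole has the coefficient $2 R ( \xi P ) X_P$. Since $\partial P / \partial s_n \ne 0$, we get $\xi P^\omega = 0$. The second-order pole then gives
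\begin{equation}
[ S , X_{P^\omega} ] = - \frac{\xi R^\omega}{R^\omega} X_{P^\omega} \quad \text{at } x^\circ . \label{ev}
\end{equation}
The differentials of $P^\omega$ and $P^{3 \omega}$ are independent at $x^\circ$. Indeed, they take the same nonzero value on $\partial_{s_n}$, whereas $P^\omega - P^{3 \omega} = 2 \omega (n) / d_{nm}$ has a nonzero derivative under the scaling of the site $m$ alone. Applying \eqref{ev} to the identity $P^\omega + P^{3 \omega} = 2 P^{2 \omega}$, we see that $\xi R / R$ is the same for $\omega$, $2 \omega$ and $3 \omega$. Thus \eqref{hyp} holds, and by Step~1 a field
\[
\tilde S = S - \kappa E - c X_{H_0} - c' X_Q
\]
vanishes at $x^\circ$. It remains to prove that $\kappa = 0$.

Because $\tilde S ( x^\circ ) = 0$, the value of $[ \tilde S , Y ]$ at $x^\circ$ is a linear function of $Y ( x^\circ )$. By \eqref{w} and Step~2, this linear map is multiplication by $2 \kappa$ on $\mathcal D$. For $Y = [ Z (\tau) , Z (\tau') ]$ we have $Y ( x^\circ ) \in \mathcal D$ and $[ E , Y ] = - 4 Y$, so the same map multiplies $Y ( x^\circ )$ by $4 \kappa$. Hence $\kappa Y ( x^\circ ) = 0$. Now $4N - 2 > 2N$, so $\mathcal D$ is not isotropic, and some function $g = \Omega ( Z (\tau) , Z (\tau') )$ is nonzero at $x^\circ$. It satisfies $E g = - g$, so $dg \ne 0$ there. Since $Y = \pm X_g$, we conclude that $\kappa = 0$.

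\medskip
We restate the outcome in a form which survives perturbation. Let $Y'$ be the Jacobian matrix of $Y$. The condition $[ S , Y ] = 0$ is the linear system
\begin{equation}
Y' \xi - \Xi Y = 0 \label{lin}
\end{equation}
for the vector $\xi = S$ and the matrix $\Xi = S'$. Take all the fields \eqref{Y} at $x^\circ$. Step~3, applied to affine fields $S$, confines $\xi$ to a plane. If $\xi = 0$, then $\Xi$ vanishes on $\mathcal D$ by Step~2. So the solution space has dimension at most $2 + 8N$, and the system has a nonzero minor of order
\[
r = 4N + 16 N^2 - ( 2 + 8N ) .
\]
This minor is a holomorphic function of $x \in \mathcal U$ and of finitely many parameters $\tau$. One of its Taylor coefficients at $p$ is therefore a nonzero polynomial in these parameters, and such a polynomial cannot vanish at all integer points. We arrive at the following fact.

\medskip\noindent
$(*)$ \emph{There is a finite set $I \subset \mathbb{Z}$ such that the system \eqref{lin} for the fields $Z (k)$ and $[ Z (k) , Z (l) ]$, $k , l \in I$, has a minor of order $r$ with a nonzero Taylor series at $p$.}

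\subsection{Logarithms of the monodromy}

Let $M$ be a germ of a biholomorphism which fixes a point and has a unipotent linear part there. The substitution operator $M^*$ is unipotent on jets of each order. So $L = \log M^*$ is given on these jets by a terminating series, and it is a formal vector field (see, e.g., \cite{IY}). Suppose that a meromorphic field $S = Y / f$, with $Y$ and $f$ holomorphic, is invariant under $M$. Then
\[
f \, e^{jL} Y e^{-jL} = ( e^{jL} f ) \, Y
\]
for all integers $j$. Every Taylor coefficient of this identity is polynomial in $j$. The terms linear in $j$ give $f [ L , Y ] = ( L f ) Y$, that is,
\begin{equation}
[ L , S ] = 0 . \label{LS}
\end{equation}
Clearly $L$ also annihilates every invariant holomorphic function.

Let $K$ be balanced and $\epsilon$ small. The solution through $p$ is then $u_m = v_m = a(t)$, where $\ddot a = a^3 + \epsilon \mu a$. The function $a$ is elliptic, so $M_k^\epsilon (p) = p$. For $k \in I$, the circle of $\gamma_k$ contains exactly one pole $t_*$ of $a$, and $a^2 = 2 ( t - t_* )^{-2} + O(1)$. The variational equations for $y_\pm = \delta u \pm \delta v$ are
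\[
\ddot y_+ = 3 a^2 y_+ + \dotsb , \qquad \ddot y_- = a^2 y_- + \dotsb ,
\]
where the omitted terms are linear in $y_\pm$ with constant coefficients. In the variables $y_\pm$ and $( t - t_* ) \dot y_\pm$ this system is Fuchsian at $t_*$, with the exponents $-2 , -1 , 2 , 3$. They correspond to the resonances $-1 , 0 , 3 , 4$ of \cite{S}. Since they are integers, all eigenvalues of the local monodromy equal $1$. Thus the linear part of $M_k^\epsilon$ is unipotent, and we can define the formal fields
\[
Z_k^\epsilon = - \frac{1}{4 \pi \ii \epsilon} \log ( M_k^\epsilon )^* , \qquad k \in I .
\]
By \eqref{M}, their Taylor coefficients at $p$ are holomorphic in $\epsilon$ and equal those of $Z (k)$ at $\epsilon = 0$.

Consider \eqref{lin} for the fields $Z_k^\epsilon$ and $[ Z_k^\epsilon , Z_l^\epsilon ]$, over the fraction field of $\C [[ x - p ]]$. The nonzero Taylor coefficient provided by $(*)$ stays nonzero for all small $\epsilon$. Fix such an $\epsilon \ne 0$. The solution space then has dimension at most $2 + 8N$. On the other hand, the monodromy preserves $H$, $Q$, $X_H$ and $X_Q$. This gives the $2 + 8N$ independent solutions
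\begin{equation}
( X_H , X_H' ) , \quad ( X_Q , X_Q' ) , \quad ( 0 , e \otimes dH ) , \quad ( 0 , e \otimes dQ ) , \label{basis}
\end{equation}
where $e$ runs over a basis of $\C^{4N}$. They therefore span all solutions.

Now let $S$ be a symmetry meromorphic in a connected neighborhood of the graph of the solution through $p$. Its pullback by the flow does not depend on $t$. Hence $S_0 = S ( 0 , \cdot )$ is a well-defined meromorphic germ at $p$, and continuation along $\gamma_k$ shows that it is invariant under $M_k^\epsilon$. By \eqref{LS}, the pair $( S_0 , S_0' )$ solves our linear system, so it is a combination of \eqref{basis}. Thus $S \wedge X_H \wedge X_Q = 0$ near $p$ at $t=0$. The flow carries this equality to small $t$, and analytic continuation extends it to the whole neighborhood.

If $F$ is a first integral, then $X_F$ is a symmetry. So the differential of $F$ in $x$ is a combination of $dH$ and $dQ$. This gives $X_H F = 0$, and then $\partial_t F = 0$. Undoing the scaling, we obtain \eqref{loc}.

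Suppose that $F$ is meromorphic everywhere. Choose a point where $F$ is holomorphic and the vectors $v , \dot v \in \C^N$ are independent. The functions $H$ and $Q$ are affine in $\dot u$, with gradients $\dot v$ and $-v$, so they are affine coordinates on some plane through this point. The restriction of $F$ to that plane is a meromorphic function $f$ on $\C^2$. By \eqref{loc}, $F = f(H,Q)$ near the point, and hence everywhere. Finally, a symmetry is $F_1 X_H + F_2 X_Q$ with meromorphic $F_1 , F_2$, and the symmetry condition says that $F_1$ and $F_2$ are first integrals. This proves (A).

For (B), the point $p$ need not be fixed by $M_k^\epsilon$, and we make $\delta = 1 / \lambda$ an additional variable. The germ
\[
( x , \delta ) \mapsto \bigl( M_k^{\delta^2} (x) , \delta \bigr)
\]
fixes $( p , 0 )$, and its linear part is the identity. Its logarithm has no $\partial_\delta$ component and equals $- 4 \pi \ii \delta^2 ( Z (k) + O ( \delta^2 ) )$. If $S$ is a rational symmetry of the original system \eqref{K}, then the pullback of $S ( 0 , \cdot )$ by $\Sigma_{1/\delta}$ is rational in $( x , \delta )$ and invariant under this germ. We now form \eqref{lin} from the logarithms divided by $- 4 \pi \ii \delta^2$ and their commutators, over the fraction field of $\C [[ x - p , \delta ]]$. The minor of $(*)$ is nonzero, since it is nonzero at $\delta = 0$. So \eqref{basis} again spans the solutions, and the rest of the argument is unchanged. The restriction of a rational function to a plane is rational, which completes the proof of (B).

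\subsection{The infinite lattice}

Write \eqref{uv} as $\ddot y_m = g ( y_m ) + J ( y_{m+1} - y_{m-1} )$, where $y_m = ( u_m , v_m )^{\mathsf T}$, $J = \operatorname{diag} ( 1 , -1 )$ and $g$ is the cubic term. Let $T$ be the shift and $D$ the total time derivative. A local generalized symmetry is a flow $\partial y_m / \partial \tau = T^m \Phi$, where the local function $\Phi$ satisfies
\begin{equation}
D^2 \Phi = g' ( y_0 ) \Phi + J ( T \Phi - T^{-1} \Phi ) . \label{det}
\end{equation}
We first show that $\Phi$ is polynomial, by which we mean polynomial in the $y_k , \dot y_k$ with coefficients analytic in $t$.

If $b$ is a scalar local function and $T b \pm b$ is polynomial, then so is $b$. Indeed, let $\partial_j$ be the derivative in one of the four variables at the site $j$. Then $T \partial_{j-1} b \pm \partial_j b$ is polynomial, and $\partial_j b = 0$ for $j \ll 0$. By induction on $j$, all these derivatives are polynomial.

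Put $A_k = \partial \Phi / \partial y_k$ and $B_k = \partial \Phi / \partial \dot y_k$. For any local $\Psi$,
\begin{align*}
( D \Psi )_{\dot y_k} & = D \Psi_{\dot y_k} + \Psi_{y_k} , \\
( D \Psi )_{y_k} & = D \Psi_{y_k} + \Psi_{\dot y_k} \, g' ( y_k ) + ( \Psi_{\dot y_{k-1}} - \Psi_{\dot y_{k+1}} ) J .
\end{align*}
Differentiating \eqref{det} in $\dot y_k$ and in $y_k$, for $k \ge 1$, we therefore get
\[
J \, T B_{k-1} - B_{k-1} J = \dotsb , \qquad
J \, T A_{k-1} - A_{k-1} J = 2 ( D B_{k-1} ) J + \dotsb .
\]
The omitted terms are linear, with polynomial coefficients, in the $A_j , B_j$ with $j \ge k$ and in their shifts and total derivatives. Each entry on the left has the form $\pm T b \pm b$. Since $A_j = B_j = 0$ for large $j$, descending induction shows that $B_j$ and $A_j$ are polynomial for all $j \ge 0$. The derivatives with $k \le -1$ give the same for $j \le 0$, by ascending induction. Hence $\Phi$ is polynomial.

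For a large period $N$, the function $\Phi$ defines a symmetry $S(t)$ of the periodic lattice, polynomial in $x$ of bounded degree. The span of the fields $S(t)$ is finite-dimensional. It is invariant under the bracket with $X_H$, because $[ X_H , S ] = - \partial_t S$. So $S(t)$ solves a linear system with constant coefficients and extends to all $t \in \C$. By (A),
\[
\Phi = f_1 (H,Q) \, \dot y_0 + f_2 (H,Q) \, J y_0 .
\]
Solving these two equations for $f_1$ and $f_2$, we see that neither depends on $\dot u_j$ or $\dot v_j$ at a distant site $j$. The Jacobian of $(H,Q)$ in $( \dot u_j , \dot v_j )$ is $u_j \dot v_j + \dot u_j v_j \not\equiv 0$, so $f_1$ and $f_2$ are constants.

Let $\rho$ be a local conserved density, which means that $D \rho$ is $T-1$ applied to a local function. Its sum $F$ over a large period is a first integral on its domain, and $X_F$ is given by a local symmetry. Thus $F - f_1 H - f_2 Q$ is constant for some constants $f_1 , f_2$. The corresponding combination of densities has zero variational derivatives, and a local function with this property is a total difference plus a function of $t$ \cite{Y}. The latter function is constant here, since its sum over the period is constant. This proves (C).

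\section{Discussion}

The $N$-periodic Leon--Manna equation has $2N$ degrees of freedom. For $N = 1 , 2$ the coupling in \eqref{uv} vanishes, and the $h_m$ and $q_m$ make it Liouville integrable. For every $N \ge 3$ it has exactly two independent meromorphic first integrals and exactly two independent meromorphic symmetries. This proves the nonintegrability indicated in \cite{S}, and shows that not even one additional integral exists. Statement (C) sharpens the bound of \cite{LY} to a complete list.

Statement (A) also covers the complex cubic Klein--Gordon lattice on any finite connected graph, with any mass, and (B) covers open Leon--Manna chains. We make no claim about transcendental integrals for unbalanced $K$, or about integrals of the finite lattices which are only smooth or real-analytic on the real phase space.

It remains to consider the difference equation of \cite{S}, for the leading coefficients $z_m$ of the singular expansions. It was predicted there to be integrable on the basis of a conjecture of Weiss. With $w_m = z_{m+1} / z_m$, its twelve terms group into a second difference:
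\begin{equation}
\begin{gathered}
V_{m-1} - 2 V_m + V_{m+1} = 0 , \\
V_m = \frac{w_{m-1}}{w_m} + \frac{w_m}{w_{m-1}} + 2 w_{m-1} w_m + \frac{2}{w_{m-1} w_m} .
\end{gathered} \label{de}
\end{equation}
It thus integrates twice, to $V_m = a m + b$ with constants $a$ and $b$. This is a two-valued correspondence $w_{m-1} \mapsto w_m$. If $a=0$, as happens for all periodic solutions, it is one fixed symmetric biquadratic relation. One of the two successors of $w_m$ is then $w_{m-1}$, so $w_n$ takes at most $n+1$ values for a given $w_0$. Polynomial growth of the number of images is Veselov's criterion of integrability for correspondences \cite{V}. The full equation violates it as strongly as possible: \emph{for generic $( a , b , w_0 )$, the variable $w_n$ takes $2^n$ distinct values.}

The problem is algebraic, so it suffices to find one example for each $n$. Take $w_0 = 1 / \delta$ and $V_j = f_j / \delta^2$, where $f_j = b' + j$. For any signs $e_0 = 1 , e_1 , \dotsc , e_n$, put $w_j = ( \xi_j / \delta )^{e_j}$ with $\xi_0 = 1$. The equations become
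\[
f_j = d_j \, \xi_{j-1} \xi_j \left( 1 + c_j \delta^2 ( \xi_{j-1}^{-2} + \xi_j^{-2} ) + \delta^4 \xi_{j-1}^{-2} \xi_j^{-2} \right) ,
\]
where $( c_j , d_j ) = ( \frac12 , 2 )$ if $e_j = e_{j-1}$, and $( c_j , d_j ) = ( 2 , 1 )$ otherwise. By the implicit function theorem they have a solution $\xi_j = \xi_j^0 ( 1 + \beta_j \delta^2 + O ( \delta^4 ) )$. With $r_j = ( \xi_j^0 )^{-2}$, we find $\beta_j + \beta_{j-1} = - c_j ( r_{j-1} + r_j )$, whence
\[
(-1)^n \beta_n = c_1 + \sum_{j=1}^{n-1} (-1)^j ( c_{j+1} - c_j ) \, r_j - (-1)^n c_n r_n .
\]
Up to a nonzero constant, $r_j$ equals $( f_{j-1} f_{j-3} \dotsm )^2 / ( f_j f_{j-2} \dotsm )^2$, with products over positive indices. As a function of $b'$ it has a pole at $-j$, where $1 , r_1 , \dotsc , r_{j-1}$ are regular. So these functions are linearly independent. The function $\beta_n ( b' )$ therefore determines $c_1$ and the indices $j$ at which $c_{j+1} = c_j$. It thus determines all $c_j$, and so all the signs $e_j$. For generic $b'$ and small $\delta \ne 0$, the $2^n$ choices of signs give distinct values of $w_n$.

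By this criterion, the prediction of \cite{S} holds for the ratios $w_m$ on the invariant level $a=0$ and fails for the general solution of \eqref{de}.

\end{document}
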